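\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bZ}{{\bf Z}}
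\newcommand{\bX}{{\bf X}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Belavin--Drinfeld quantum groups and Lie bialgebras:\\ rings and fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The representation category of a quantum group is defined as soon as $q+q^{-1}$ is. We study when a form of this category comes from a Hopf algebra over the same base. In the formal theory we construct, for each split simple Lie algebra, one Lie bialgebra over $\Q[t]$ which contains the untwisted and the twisted Drinfeld--Jimbo structures. It follows that the twisted structure over $k((t))$ has exactly one model over $k[[t]]$, and that every quasi-Hopf quantum group of split simple type is a twist of a Hopf algebra. For numerical $q$, not a root of unity, a form over a field $\KK$ with Tits class $\beta$ has a fibre functor of classical dimension if and only if $\KK(q)$ splits $\beta$. Without the condition on dimensions there is no obstruction at all when the centre is killed by $2$.
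\end{abstract}

\section{Introduction}

A quantum group with simple classical limit $\fg$ consists of a monoidal category together with a fibre functor. The category depends only on $q+q^{-1}$, whereas the usual fibre functor requires $q$ itself. This paper is concerned with the rings and fields over which a fibre functor can be found.

For formal quantum groups the theorem of Etingof and Kazhdan \cite{EK} turns this into a question about Lie bialgebras. A Lie bialgebra structure on $\fg\otimes A$ has a \emph{discriminant} $a\in A$, which plays the role of $(\log q)^2$. The twisted Belavin--Drinfeld cohomology of \cite{KKPS} treats the case $A=k((t))$, $a=t$. Pianzola and Stolin \cite{PS} showed by means of Galois cohomology that for the Drinfeld--Jimbo $r$-matrix it has one element. The other $r$-matrices were treated in \cite{KPS}, where the passage to $k[[t]]$ is expressed in terms of double cosets. More general fields are considered in \cite{AS} and \cite{AP}. Our interest is in two situations which these methods do not settle: the discriminant may vanish on part of the base, or $q$ may be a number rather than a power series.

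The first is the subject of \S4. We show that on a split $\fg$ every element of every commutative $\Q$-algebra is a discriminant, by a formula which is of degree one in $a$ (Theorem \ref{section}). For non-split forms over a discrete valuation ring we determine exactly which discriminants occur (Theorem \ref{forms}). The theorem of \cite{PS} is then shown to hold over $k[[t]]$ (Corollary \ref{integral}), and every quasi-Hopf quantum group of split simple type is shown to be a twist of a Hopf algebra (Corollary \ref{quasi}).

The second is the subject of \S5. Each class $\beta\in H^2(\KK,\bZ)$, where $\bZ$ is the centre of the simply connected group, gives a $\KK$-form of the category of $U_q(\fg)$-modules. Theorem \ref{main} says that this form has a fibre functor of classical dimension if and only if $\KK(q)$ splits $\beta$, and that it has some fibre functor whenever $\beta$ comes from the $2$-torsion of $\bZ$. In particular the Tits algebras of quantum groups can have arbitrarily large index.

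These are existence theorems, and they fall short of a full classification. We do not list all Lie bialgebra structures on $\fg\otimes k[[t]]$. In types $A_n$ ($n\ge2$), $D_{2m+1}$ and $E_6$ we do not know whether the remaining classes $\beta$ admit fibre functors of non-classical dimension.

Several of the ingredients are known. The Lagrangian subalgebra of \S4 is an algebraic version of the one that the Iwasawa decomposition attaches to a compact Poisson--Lie group \cite{LW}. Its fibre at $a=0$ is governed by the cascade of orthogonal roots \cite{Jo,Ko}. Triangular $r$-matrices built on the cascade appear in \cite{KLO}, and triangular $r$-matrices were studied as limits of Belavin--Drinfeld ones in \cite{GG}. The use of the pivotal element to locate a maximal torus is familiar for compact quantum groups, see \cite{NY}. The fibre functors for $\mathfrak{sl}_2$ come from \cite{DVL,Bi,EO}, and building examples of higher rank out of them goes back to Gurevich \cite{Gu}.

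\section{Notation}

Base rings are commutative $\Q$-algebras. The letter $\KK$ denotes a field of characteristic $0$, with algebraic closure $\Kb$ and absolute Galois group $\cG$. Cochains on $\cG$ are continuous and normalized.

We fix a split simple Lie algebra $\fg=\fn^-\oplus\fh\oplus\fn$ over $\Q$, with Killing form $\kappa$ and adjoint group $\bG$, and we put $\fb=\fh\oplus\fn$ and $\fb^-=\fh\oplus\fn^-$. The weight and root lattices are $P$ and $Q$, and the Weyl group is $W$. The longest element is $w_0$, and $i\mapsto i^*$ is the involution $-w_0$ of the Dynkin diagram. We write $\fh^+$ and $\fh^-$ for the eigenspaces of $w_0$ on $\fh$ with eigenvalues $1$ and $-1$. The half sum $\rho^\vee$ of the positive coroots lies in $\fh^-$.

A \emph{form} of $\fg$ over a ring $A$ is a Lie algebra $\fL$ over $A$ which is isomorphic to $\fg\otimes A$ locally for the \'etale topology. Its Borel subalgebras are the points of a smooth projective $A$-scheme \cite{SGA3}. It has an abstract Cartan algebra $\fh_\fL$: for every $A$-algebra $A'$ and every Borel subalgebra $\fp$ of $\fL\otimes_A A'$ we have canonically $\fp/[\fp,\fp]=\fh_\fL\otimes_A A'$. Diagram automorphisms commute with $w_0$ and fix $\rho^\vee$, so that $\fh_\fL=\fh_\fL^+\oplus\fh_\fL^-$ and $\rho^\vee\in\fh_\fL^-$.

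Let $\beta_1,\dots,\beta_m$ be the cascade of $\fg$. Thus $\beta_1$ is the highest root, and one continues with the highest roots of the components of the subsystem orthogonal to it. Choose an $\mathfrak{sl}_2$-triple $(e_i,h_i,f_i)$ for each $\beta_i$, and set
$$e=\sum e_i,\qquad f=\sum f_i.$$
We shall use the following result of Joseph and Kostant \cite{Jo,Ko}.

\begin{theorem}\label{cascade}
The roots $\beta_i$ are strongly orthogonal and the product of their reflections is $w_0$. The orbit of $f$ in $\fg/\fb$ under the Borel subgroup is open.\qed
\end{theorem}

Hence the $h_i$ form a basis of $\fh^-$. Moreover $e$ and $f$ define a homomorphism ${\bf SL}_2\to\bG$ which takes the Weyl element to a representative of $w_0$. Finally
\begin{equation}\label{isotropy}
\{x\in\fb:[f,x]\in\fb\}=\fh^+\oplus{\rm Span}(e_1,\dots,e_m).
\end{equation}
Indeed the right side is contained in the left, and both have dimension $\dim\fh$.

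\section{The discriminant of a Lie bialgebra}

Let $\fL$ be a form of $\fg$ over $A$. By Whitehead's Lemma and descent, an $A$-linear cocycle $\fL\to\Lambda^2\fL$ is the coboundary of a unique $r\in\Lambda^2\fL$. We use $\kappa$ to view $r$ as a skew-symmetric operator $R$ on $\fL$. The invariants of $\Lambda^3\fL$ form a free module of rank one. The co-Jacobi identity therefore holds if and only if there is an $a\in A$ such that
\begin{equation}\label{mYB}
[Rx,Ry]-R\big([Rx,y]+[x,Ry]\big)+a[x,y]=0\qquad(x,y\in\fL).
\end{equation}

\begin{definition}
The element $a$ is the \emph{discriminant} of the Lie bialgebra structure $R$.
\end{definition}

Multiplying $R$ by $c$ multiplies its discriminant by $c^2$. The Drinfeld--Jimbo structure is the operator $R_{\rm DJ}$ which is $1$ on $\fn$, $0$ on $\fh$ and $-1$ on $\fn^-$. Its discriminant is $1$.

Fix $a\in A$. Put $B=A[j]/(j^2-a)$ and $\fL_B=\fL\otimes_AB$, and let $\langle x,y\rangle$ be the coefficient of $j$ in $\kappa(x,y)$. Then $\fL$ is Lagrangian in $\fL_B$, and its Lagrangian complements are the graphs $\{jx+Rx:x\in\fL\}$ of the skew-symmetric operators. We have
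$$[jx+Rx,\,jy+Ry]=j\big([Rx,y]+[x,Ry]\big)+[Rx,Ry]+a[x,y].$$
So the structures of discriminant $a$ correspond to the Lagrangian $A$-subalgebras of $\fL_B$ which are complementary to $\fL$.

Over a field the Belavin--Drinfeld classification gives a necessary condition on $a$.

\begin{lemma}\label{necessary}
If a form $\fL$ over $\KK$ has a Lie bialgebra structure of discriminant $a\neq0$, then $\fL$ is quasi-split over $\KK(\sqrt a)$.
\end{lemma}
\begin{proof}
By \cite{BD}, the tensor $r/\sqrt a$ is conjugate over $\Kb$ to a non-zero rational multiple of the skew-symmetric part of
$$r_0+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}+\sum_{\alpha,\,k\ge1}e_\alpha\wedge e_{-\tau^k(\alpha)}.$$
Here $r_0\in\fh\otimes\fh\otimes\Kb$, $\kappa(e_\alpha,e_{-\alpha})=1$, and $\tau$ comes from an admissible triple. The roots $\alpha$ and $\tau^k(\alpha)$ are distinct and of equal height, so the corresponding root vectors in the last sum commute. The image of $r/\sqrt a$ under the Lie bracket is thus conjugate to a non-zero rational multiple of $\sum_{\alpha>0}[e_\alpha,e_{-\alpha}]$. It is a regular semisimple element of $\fL\otimes\KK(\sqrt a)$ with rational eigenvalues. Its non-negative eigenspaces add up to a Borel subalgebra.
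\end{proof}

\section{Belavin--Drinfeld cohomology over rings}

We keep the notation $A,a,B,\fL$ of \S3. No assumption is made on $a$.

\subsection{Regular Borel subalgebras}

\begin{definition}
Let $\fp$ be a Borel subalgebra of $\fL_B$. We denote by $\fl(\fp)$ the inverse image of $\fh_\fL^-\oplus j\fh_\fL^+$ under the projection $\fp\to\fh_\fL\otimes_AB$. We call $\fp$ \emph{regular} if $\fL+\fp=\fL_B$.
\end{definition}

The $A$-module $\fl(\fp)$ is a direct summand of $\fL_B$ of rank $\dim\fg$. It is a subalgebra because it contains $[\fp,\fp]$, and it is Lagrangian because $\fh^+$ and $\fh^-$ are orthogonal. It contains a lift of $\rho^\vee$, and such a lift acts invertibly on $[\fp,\fp]$. Therefore $[\fl(\fp),\fl(\fp)]=[\fp,\fp]$, so that $\fl(\fp)$ determines $\fp$.

Let $\bX$ be the Weil restriction from $B$ to $A$ of the scheme of Borel subalgebras of $\fL_B$. It is smooth over $A$ with irreducible geometric fibres. These are the square of the flag variety where $a\ne0$, and its tangent bundle where $a=0$. The regular Borel subalgebras form an open subscheme $\bX^{\rm reg}$. In a geometric fibre, regularity means that the orbit under $\bG$ is open.

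\begin{proposition}\label{regular}
\begin{enumerate}
\item If $\fL=\fg\otimes A$, then $\fp_0=\exp(j\,\ad f)(\fb\otimes B)$ is regular.
\item For any $\fL$, the subalgebra $\fl(\fp)$ is a complement of $\fL$ if and only if $\fp$ is regular.
\end{enumerate}
\end{proposition}
\begin{proof}
All the conditions can be tested on geometric fibres, so we may take $A$ to be an algebraically closed field and $\fL=\fg\otimes A$. If $\fl(\fp)$ is a complement then $\fp$ is regular, since $\fl(\fp)\subset\fp$. An irreducible variety has at most one open orbit. It is therefore enough to show that $\fl(\fp_0)\cap\fL=0$.

Suppose that $a=s^2\neq0$. We identify $B$ with $A\times A$ by $j\mapsto(s,-s)$. Then $\fp_0$ is the pair
$$\fb_1=\exp(s\,\ad f)\,\fb,\qquad \fb_2=\exp(-s\,\ad f)\,\fb.$$
These are opposite, because $\exp(2sf)$ lies in the big Bruhat cell of ${\bf SL}_2$. Write $\pi_1,\pi_2$ for their projections onto the abstract Cartan algebra. Then $\fl(\fp_0)$ consists of the pairs $(x_1,x_2)\in\fb_1\times\fb_2$ with $\pi_2(x_2)=-w_0\pi_1(x_1)$. On the Cartan subalgebra $\fb_1\cap\fb_2$ we have $\pi_2=w_0\pi_1$, and $\pi_1$ is injective. Hence $\fl(\fp_0)$ meets the diagonal trivially.

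Suppose that $a=0$. The elements of $\fl(\fp_0)$ are
$$x+j\big(y+[f,x]\big),\qquad x\in\fn\oplus\fh^-,\quad y\in\fn\oplus\fh^+.$$
If such an element lies in $\fL$, then $[f,x]=-y\in\fb$. By (\ref{isotropy}) we get $x=\sum c_ie_i$, and then $y=\sum c_ih_i\in\fh^-$. This forces $y=0$ and $x=0$.
\end{proof}

Each regular $\fp$ thus defines a Lie bialgebra structure $R_\fp$ of discriminant $a$ on $\fL$. We call these structures \emph{regular} as well. If $a=s^2$ is invertible, then $\fp$ is a pair $(\fb_1,\fb_2)$ of opposite Borel subalgebras, and the description of $\fl(\fp)$ in the proof shows that
\begin{equation}\label{generic}
R_\fp=s\ \text{ on }[\fb_1,\fb_1],\qquad R_\fp=0\ \text{ on }\fb_1\cap\fb_2,\qquad R_\fp=-s\ \text{ on }[\fb_2,\fb_2].
\end{equation}
So $R_\fp$ is a form of the Drinfeld--Jimbo structure where $a\neq0$, and it is triangular where $a=0$.

\subsection{Existence of structures with a given discriminant}

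\begin{theorem}\label{section}
For every commutative $\Q$-algebra $A$ and every $a\in A$, the operator
$$R(a)=\tfrac12\,\big[\ad(af-e),\,R_{\rm DJ}\big]$$
is a regular Lie bialgebra structure of discriminant $a$ on $\fg\otimes A$.
\end{theorem}
\begin{proof}
It suffices to take $A=\Q[t]$ and $a=t$, and to show that $R_{\fp_0}=R(t)$. We compute over $\Q[s,s^{-1}]$, where $s^2=t$.

Let $x,y$ be the basis of the standard representation of ${\bf SL}_2$, with $ey=x$ and $fx=y$. Define $X\in{\bf SL}_2(\Q[s,s^{-1}])$ by
$$Xx=x+sy,\qquad Xy=-\frac{x-sy}{2s}.$$
Its image in $\bG$ takes $\fb$ to $\exp(s\,\ad f)\fb$ and $\fb^-$ to $\exp(-s\,\ad f)\fb$. By (\ref{generic}) we have $R_{\fp_0}=s\,X\cdot R_{\rm DJ}$, where ${\bf SL}_2$ acts on ${\rm End}(\fg)$ by conjugation.

Decompose ${\rm End}(\fg)=\bigoplus_n{\rm Sym}^n(\Q^2)\otimes M_n$. Since $R_{\rm DJ}$ has weight zero, it is a sum $\sum_n(xy)^n\otimes m_n$ with $m_n\in M_{2n}$. Therefore
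$$R_{\fp_0}=\sum_{n\ge0}s\,(-2s)^{-n}(x^2-ty^2)^n\otimes m_n.$$
By Proposition \ref{regular} the left side has coefficients in $\Q[t]$. The coefficient of $x^{2n}$ on the right is a non-zero multiple of $s^{1-n}m_n$. Hence $m_n=0$ for $n\neq1$. It remains to note that $e(xy)=x^2$ and $f(xy)=y^2$.
\end{proof}

The map $a\mapsto R(a)$ is a section of the discriminant, in the way that Kostant's slice is a section of the adjoint quotient. As in that theory, the existence of such a section for other forms depends on Borel subalgebras.

\begin{theorem}\label{forms}
Let $\fL$ be a form of $\fg$ over $A$, and let $a\in A$.
\begin{enumerate}
\item If $A$ is semilocal, then $\fL$ has a regular structure of discriminant $a$ if and only if $\fL_B$ has a Borel subalgebra.
\item Let $A$ be a field or a discrete valuation ring, with fraction field $\KK$, and let $a\ne0$. Then $\fL$ has a Lie bialgebra structure of discriminant $a$ if and only if $\fL$ is quasi-split over $\KK(\sqrt a)$.
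\end{enumerate}
\end{theorem}
\begin{proof}
(1) Only the sufficiency needs proof. Since $B$ is semilocal, a Borel subalgebra of $\fL_B$ has an opposite, and the corresponding big cell is isomorphic as a scheme to a vector bundle \cite[XXVI]{SGA3}. Its Weil restriction is an open subscheme of $\bX$ whose $A$-points form a projective $A$-module. This subscheme meets $\bX^{\rm reg}$ in every fibre, by Proposition \ref{regular} and irreducibility. The residue fields are infinite, so we can choose a regular point of it over each closed point of ${\rm Spec}\,A$. By the Chinese remainder theorem these lift to an $A$-point, which is regular by Nakayama's lemma.

(2) The condition is necessary by Lemma \ref{necessary}. Conversely, write $a=c^2a'$, where $c\in A$ and $a'$ is a unit or a uniformizer. The ring $B'=A[j]/(j^2-a')$ is regular of dimension at most one. A Borel subalgebra over its total ring of fractions extends to $B'$ by properness. By (1) there is a structure $R$ of discriminant $a'$, and $cR$ has discriminant $a$.
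\end{proof}

\subsection{Classification of the regular structures}

Let $\fL=\fg\otimes A$, and let $\bC_a\subset\bG_A$ be the centralizer of $R(a)$. Two structures are \emph{gauge equivalent} if they are conjugate under $\bG(A)$.

\begin{proposition}\label{cohomology}
The group scheme $\bC_a$ is smooth over $A$. The gauge equivalence classes of regular structures of discriminant $a$ on $\fg\otimes A$ are in bijection with the kernel of
$$H^1_{\text{\rm \'et}}(A,\bC_a)\to H^1_{\text{\rm \'et}}(A,\bG).$$
\end{proposition}
\begin{proof}
Since $\fl(\fp)$ determines $\fp$, the regular structures are the $A$-points of $\bX^{\rm reg}$, and $\bC_a$ is the stabilizer of $\fp_0$. The orbit map $\bG_A\to\bX^{\rm reg}$ has surjective differential by regularity. It is onto because each geometric fibre of $\bX^{\rm reg}$ is one orbit. It is therefore smooth and surjective. So $\bC_a$ is smooth, and $\bX^{\rm reg}=\bG_A/\bC_a$ for the \'etale topology. The exact sequence of non-abelian cohomology gives the bijection.
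\end{proof}

We can now give the integral form of the theorem of \cite{PS}.

\begin{corollary}\label{integral}
Let $k$ be algebraically closed. Up to the action of $\bG(k[[t]])$ there is exactly one Lie bialgebra structure on $\fg\otimes k[[t]]$ which becomes gauge equivalent to $t^{1/2}R_{\rm DJ}$ over an algebraic closure of $k((t))$. It is $R(t)$.
\end{corollary}
\begin{proof}
By (\ref{generic}), $R(t)$ has this property. Let $R$ be another such structure. Here $B=k[[j]]$. The eigenspaces of $R$ for the eigenvalues $0$ and $j$ span a Borel subalgebra over $k((j))$. By properness it extends to a Borel subalgebra $\fp$ over $B$.

The graph of $R$ and $\fl(\fp)$ are direct summands of the $k[[t]]$-module $\fg\otimes B$. They have the same generic fibre by (\ref{generic}), so they are equal. Thus $R$ is regular. Since $\bC_t$ is smooth and $k[[t]]$ is strictly henselian, $H^1_{\text{\rm \'et}}(k[[t]],\bC_t)$ is trivial.
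\end{proof}

For the next statement, a quasi-Hopf quantum group is a quasi-Hopf deformation of an enveloping algebra whose associator is congruent to $1$ modulo $\hbar^2$. It is not assumed to be quasitriangular.

\begin{corollary}\label{quasi}
Every quasi-Hopf quantum group over $\KK[[\hbar]]$ which deforms $U(\fg\otimes\KK)$ is twist equivalent to a Hopf algebra over $\KK[[\hbar]]$.
\end{corollary}
\begin{proof}
We recall the normal form given by Drinfeld's deformation theory \cite{Dr}. An even rational associator gives a quasi-Hopf algebra $D(u)$ over $\Q[[u]]$. It has the product and coproduct of $U(\fg)$, and the term of its associator which is linear in $u$ generates $(\Lambda^3\fg)^\fg$.

Let $A$ be a $\Q$-algebra, and consider a quasi-Hopf quantum group over $A[[\hbar]]$ deforming $U(\fg)\otimes A$. Since $H^2(\fg,U(\fg))$ and $H^1(\fg,U(\fg)^{\otimes2})$ vanish, an isomorphism and a twist make its product and coproduct the undeformed ones. The third cohomology of the invariant cobar complex of $U(\fg)$ is $(\Lambda^3\fg)^\fg$. Order by order, invariant twists therefore turn it into $D(u)$ for some $u\in\hbar^2A[[\hbar]]$. All these cohomology groups commute with extension of scalars to $A$. If we start from a Hopf algebra whose classical limit has discriminant $a$, then the twisting rule for classical limits gives $u\equiv ca\hbar^2$ modulo $\hbar^3$. Here $c\in\Q^\times$ is a constant.

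The Etingof--Kazhdan functor is given by universal formulas, so it applies to $R(t)$ over $A=\KK[t]$. We obtain a Hopf algebra over $\KK[t][[\hbar]]$ which is twist equivalent to $D(u)$, with $u=\hbar^2(ct+\hbar v)$ and $v\in\KK[t][[\hbar]]$. For any $b\in\KK[[\hbar]]$ the equation $ct+\hbar v(t,\hbar)=b$ has a solution $t\in\KK[[\hbar]]$, by successive approximation. Substituting it gives a Hopf algebra twist equivalent to $D(\hbar^2b)$.
\end{proof}

\section{Quantum groups at a numerical parameter}

In this section $q\in\Kb^\times$ is not a root of unity, and $q+q^{-1}\in\KK$. We put $\LL=\KK(q)$. The cases $\LL=\KK$ and $\LL\ne\KK$ correspond to the untwisted and twisted cases of the formal theory. We also fix a continuous action $\pi$ of $\cG$ on the Dynkin diagram.

\subsection{The forms $\cC_\beta$}

Let $U=U_q(\fg)$ over $\Kb$, with generators $E_i,F_i,K_i^{\pm1}$ and the conventions of \cite{Ja}. Thus $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
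$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
We let $\gamma\in\cG$ act semilinearly on $U$ as follows. If $\gamma(q)=q$, it permutes the generators by $\pi(\gamma)$. If $\gamma(q)=q^{-1}$, we put $i'=(\pi(\gamma)i)^*$ and
$$\gamma(K_i)=K_{i'},\qquad\gamma(E_i)=q_i^{-1}F_{i'}K_{i'},\qquad\gamma(F_i)=q_iK_{i'}^{-1}E_{i'}.$$
A check on generators shows that this is an action by semilinear Hopf algebra automorphisms.

Let $\cC$ be the category of finite dimensional $U$-modules of type $1$, with simple objects $V(\lambda)$. A \emph{$\gamma$-morphism} is an additive map $\phi$ between two modules such that $\phi(uv)=\gamma(u)\phi(v)$. It takes the weight $\mu$ to $\pi(\gamma)\mu$ if $\gamma(q)=q$, and to $w_0\pi(\gamma)\mu$ otherwise. This defines an action of $\cG$ on $P$.

Let $\bT$ be the $\KK$-torus with character module $P$, and let $\bZ\subset\bT$ be the subgroup with character module $P/Q$. Since $w_0$ acts trivially on $P/Q$, the group $\bZ$ is the centre of the quasi-split simply connected group defined by $\pi$. The group $\bT(\Kb)$ acts on each object of $\cC$ through the weights. A $\gamma$-morphism satisfies $\phi(tv)=\gamma(t)\phi(v)$ for $t\in\bT(\Kb)$.

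\begin{definition}
Let $\beta\in H^2(\KK,\bZ)$ be the class of a cocycle $z$. An object of $\cC_\beta$ is a module $V\in\cC$ together with bijective $\gamma$-morphisms $\phi_\gamma:V\to V$, for $\gamma\in\cG$, such that
$$\phi_\gamma\phi_{\gamma'}=z(\gamma,\gamma')\,\phi_{\gamma\gamma'},$$
and such that each vector is fixed by all $\phi_\gamma$ with $\gamma$ in some open subgroup. Morphisms are the $U$-linear maps which commute with the $\phi_\gamma$. We call $\beta$ the \emph{Tits class} of $\cC_\beta$.
\end{definition}

By Galois descent $\cC_\beta$ is a semisimple rigid monoidal $\KK$-linear category. Its scalar extension to an algebraic extension $\KK'$ is obtained by restricting $z$, and its extension to $\Kb$ is $\cC$. Suppose that ${\rm Gal}(\Kb/\KK')$ fixes the dominant weight $\lambda$ under $\pi$. Then over $\KK'$ there is a simple object with underlying module $V(\lambda)^d$. Its endomorphism ring is a central division algebra of degree $d$ and of class $\pm\lambda(\beta)\in\Br(\KK')$. As for algebraic groups \cite{Ti}, we call it a \emph{Tits algebra}.

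A \emph{fibre functor} on $\cC_\beta$ is a faithful $\KK$-linear monoidal functor $F$ to finite dimensional $\KK$-spaces. By Tannaka reconstruction it identifies $\cC_\beta$ with the category of finite dimensional comodules of a Hopf algebra over $\KK$. We say that $F$ has \emph{classical dimension} if $\dim_\KK F(V)=\dim_{\Kb}V$ for all $V$. This is the case for the forms of the quantized coordinate algebra and of all its cocycle twists, in particular for the Belavin--Drinfeld ones.

The rest of the section is devoted to the following result.

\begin{theorem}\label{main}
Let $\beta\in H^2(\KK,\bZ)$.
\begin{enumerate}
\item The category $\cC_\beta$ has a fibre functor of classical dimension if and only if $\beta$ vanishes in $H^2(\LL,\bZ)$.
\item If $\beta$ comes from $H^2(\KK,\bZ[2])$, then $\cC_\beta$ has a fibre functor.
\end{enumerate}
\end{theorem}

\subsection{Fibre functors of classical dimension}

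The next lemma takes the place of the Belavin--Drinfeld classification in the proof of Lemma \ref{necessary}. Recall that $K_{2\rho}\in U$ acts on vectors of weight $\mu$ by $q^{(\mu,2\rho)}$.

\begin{lemma}\label{spectrum}
Let $F$ be a fibre functor of classical dimension on $\cC$, and let $g$ be a monoidal automorphism of $F$. Assume that $\Tr(g\,|\,F(V))=\Tr(K_{2\rho}\,|\,V)$ for all $V$. Then $g$ on $F(V)$ and $K_{2\rho}$ on $V$ have the same characteristic polynomial.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\Kb^\times$ be the group generated by the eigenvalues of $g$. Sending $V$ to the formal sum of the eigenvalues of $g$ on $F(V)$ defines a ring homomorphism
$$\chi:\Z[P]^W\to\Z[\Lambda].$$
Put $m_\lambda=\sum_{w\in W}e^{w\lambda}$. We first bound $\chi(m_\lambda)$ independently of $\lambda$.

Let $s$ be a unitary character of $\Lambda$. As $\Z[P]$ is integral over $\Z[P]^W$, the map $s\circ\chi$ extends to a homomorphism $x:\Z[P]\to\mathbb C$. Because $F$ has classical dimension, $|x({\rm ch}\,V)|\le\dim V$ for all $V$. By Weyl's formulas $m_{n\lambda}$ is a signed sum of at most $|W|$ irreducible characters, whose dimensions are bounded by a polynomial in $n$. Thus the power sums $\sum_wx(e^{w\lambda})^n$ grow at most polynomially. This forces $|x(e^{w\lambda})|\le1$ for all $w$.

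Hence $|s(\chi(m_\lambda))|\le|W|$ for every $s$. The coefficients of $\chi(m_\lambda)$ are integers, so by Parseval's identity the sum of their absolute values is at most $|W|^2$.

Let $\Psi^n$ denote the endomorphism of either group ring induced by $n$-th powers. For a prime $\ell$ we have $m_{\ell\lambda}\equiv m_\lambda^\ell$ modulo $\ell$, and so
$$\chi(m_{\ell\lambda})\equiv\Psi^\ell\chi(m_\lambda)\pmod\ell.$$
If $\ell>2|W|^2$, the bound just obtained makes this congruence an equality. The $m_\lambda$ span $\Q[P]^W$. It follows that $\chi\Psi^n=\Psi^n\chi$ for every $n$ prime to $N=(2|W|^2)!$.

Let $\xi$ run over the eigenvalues of $g$ on $F(V)$ and $\mu$ over the weights of $V$, both with multiplicities. Applying the hypothesis on traces to $\Psi^n({\rm ch}\,V)$ we get
$$\sum_\xi\xi^n=\sum_\mu q^{n(\mu,2\rho)}\qquad\text{for } n=1,\ 1+N,\ 1+2N,\dots$$
Let $d_c$ be the number of $\mu$ with $(\mu,2\rho)=c$. The elements $q^{cN}$ are distinct, so Vandermonde's determinant gives
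$$\sum_{\xi^N=q^{cN}}\xi q^{-c}=d_c.$$
The left side is a sum of roots of unity. It therefore has at least $d_c$ terms, and if it has exactly $d_c$ terms then all of them are equal to $1$. Since $\sum_cd_c=\dim F(V)$, equality holds for every $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $F$ be a fibre functor of classical dimension on $\cC_\beta$. The element $K_{2\rho}$ is fixed by $\cG$, so the usual monoidal isomorphism $V\to V^{**}$ exists in $\cC_\beta$. Put
$$g_V:F(V)\to F(V^{**})\simeq F(V)^{**}=F(V).$$
This is a monoidal automorphism of $F$. Its trace is the quantum dimension of $V$, which is $\Tr(K_{2\rho}\,|\,V)$. Both $F$ and $g$ extend to the scalar extensions of $\cC_\beta$, and Lemma \ref{spectrum} applies over $\Kb$.

Let $\lambda$ be a fundamental weight, and let $\KK'$ be the fixed field of its stabilizer in ${\rm Gal}(\Kb/\LL)$. Let $S$ be the simple object over $\KK'$ with underlying module $V(\lambda)^d$, and let $D={\rm End}(S)$. The eigenvalue $q^{(\lambda,2\rho)}\in\KK'$ of $K_{2\rho}$ on $V(\lambda)$ is simple. By the lemma, the corresponding generalized eigenspace of $g_S$ has dimension $d$ over $\KK'$. It is a module over the division algebra $D$, which has dimension $d^2$. Hence $d=1$, that is, $\lambda(\beta)=0$ in $\Br(\KK')$.

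Over $\LL$ the fundamental weights and the simple roots are permutation bases of $P$ and $Q$. By Shapiro's lemma, what we have shown says that $\beta$ vanishes in $H^2(\LL,\bT)$. By Hilbert's Theorem 90, $H^1(\LL,\bT/\bZ)=0$. So $\beta$ vanishes in $H^2(\LL,\bZ)$.

Conversely, assume that $\beta$ vanishes over $\LL$. We claim that $H^2(\KK,\bT)\to H^2(\LL,\bT)$ is injective. We may suppose that $\LL\neq\KK$. The group $\cG$ permutes the fundamental weights up to sign, and the sign is the quadratic character of $\LL$. Hence $\bT$ is a product of factors of two kinds.

The first kind is $R_{\KK'/\KK}\mathbb G_m$ with $\LL\subset\KK'$, and for it the claim is clear. The second is the Weil restriction from $\KK'$ of the norm one torus $\bT'$ of the quadratic extension $\LL\KK'/\KK'$. In this case the sequence
$$1\to\bT'\to R_{\LL\KK'/\KK'}\mathbb G_m\to\mathbb G_m\to1$$
shows that $H^2(\KK',\bT')$ embeds in $\Br(\LL\KK')$. The claim follows.

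We can therefore write $z(\gamma,\gamma')=t_\gamma\,\gamma(t_{\gamma'})\,t_{\gamma\gamma'}^{-1}$ with $t_\gamma\in\bT(\Kb)$. For an object $V$ of $\cC_\beta$, the maps $t_\gamma^{-1}\phi_\gamma$ form a semilinear action of $\cG$ on the vector space $V$. This action is compatible with morphisms and with tensor products. Taking its fixed points gives a fibre functor of classical dimension.
\end{proof}

\subsection{Fibre functors of arbitrary dimension}

We choose a set $I$ of pairwise non-adjacent vertices of the Dynkin diagram as follows, in Bourbaki's numbering. In the types not listed $\bZ[2]$ is trivial and $I$ is empty.
$$
\begin{array}{c|c||c|c}
A_{2m-1}&1,3,\dots,2m-1&D_{2m}&1,3,\dots,2m-1,2m\\
B_n&n&D_{2m+1}&2m,\ 2m+1\\
C_n&\text{the odd vertices}&E_7&2,5,7
\end{array}
$$
The set $I$ is stable under all diagram automorphisms. A product of distinct elements $\alpha_i^\vee(-1)$ is central exactly when the sum of the corresponding coroots pairs evenly with each simple root. From this one sees that $\bZ[2]$ lies in the subgroup $\mu_2^I\subset\bT$ generated by the $\alpha_i^\vee(-1)$, $i\in I$. The action of $\cG$ on $\mu_2^I$ permutes the factors, and we write $i\mapsto\gamma i$ for the permutation.

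The $E_i,F_i,K_i^{\pm1}$ with $i\in I$ generate a $\cG$-stable Hopf subalgebra
$$U_I=\bigotimes_{i\in I}U_{q_i}(\mathfrak{sl}_2).$$
Let $V_i$ be the two dimensional module of the $i$-th factor, and fix a non-zero invariant pairing $b_i$ on it. We use the universal property of the Temperley--Lieb category in the following form \cite{Bi,EO}.

\begin{theorem}\label{TL}
The assignment $F\mapsto(F(V_i),F(b_i))$ is an equivalence between the groupoid of fibre functors on $U_{q_i}(\mathfrak{sl}_2)$-modules of type $1$ and the groupoid of finite dimensional $\Kb$-spaces with a non-degenerate bilinear form whose matrix $M$ satisfies
$$\Tr(M^{-1}M^{t})=-(q_i+q_i^{-1}).$$
The morphisms of the second groupoid are the isometries.\qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We may assume that $z$ takes its values in $\bZ[2]\subset\mu_2^I$. For each $\gamma$ and each $i\in I$ there is a $\gamma$-morphism $\sigma_\gamma:V_i\to V_{\gamma i}$ of $U_I$-modules which takes $b_i$ to $b_{\gamma i}$. It is unique up to sign. Choosing the signs continuously we have
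$$\sigma_\gamma\sigma_{\gamma'}=\varepsilon(\gamma,\gamma')\,\sigma_{\gamma\gamma'}$$
for a cocycle $\varepsilon$ with values in $\mu_2^I$.

By Shapiro's lemma the class of $\varepsilon z^{-1}$ is a family of elements of $\Br(\KK_i)[2]$, one for each orbit of $\cG$ on $I$. Here $\KK_i$ is the field of definition of the vertex $i$. By Albert's theorem \cite[Theorem 3.1]{KMRT}, each of these is the class of an algebra with an involution of the first kind. After passing to matrix algebras we may take all the involutions to be symplectic and all the degrees to be equal, say to $2n$.

In terms of cocycles this means the following. Let $(Y_i,\omega_i)$, $i\in I$, be symplectic $\Kb$-spaces of dimension $2n$. There is a continuous family of $\gamma$-semilinear isometries $y_\gamma:Y_i\to Y_{\gamma i}$ such that
$$y_\gamma y_{\gamma'}=(\varepsilon z^{-1})(\gamma,\gamma')\,y_{\gamma\gamma'}.$$

Every element of $\KK$ is of the form $\Tr(M^{-1}M^t)$ with $M\in{\bf GL}_2(\KK)$. Indeed the identity matrix gives $2$, and $\left(\begin{smallmatrix}1&1\\0&c\end{smallmatrix}\right)$ gives $2-c^{-1}$. Since $q_i+q_i^{-1}\in\KK$, we can choose $M_i\in{\bf GL}_2(\KK)$, depending only on the orbit of $i$, with
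$$\Tr(M_i^{-1}M_i^t)=\frac{q_i+q_i^{-1}}{2n}.$$
The space $Y_i\otimes\Kb^2$ with the form $\omega_i\otimes M_i$ then satisfies the condition of Theorem \ref{TL}. Let $F$ be the external tensor product of the resulting fibre functors. It is a fibre functor on $U_I$-modules.

The maps $y_\gamma\otimes\gamma$ are semilinear isometries. By Theorem \ref{TL} they define a monoidal isomorphism between the two functors obtained by composing $F$, on either side, with transport of structure by $\gamma$. In other words, there is a unique way to attach to each $\gamma$-morphism $\phi$ of $U_I$-modules a $\gamma$-semilinear map $F(\phi)$ such that $F(\sigma_\gamma)=y_\gamma\otimes\gamma$, compatibly with tensor products and with composition by ordinary morphisms.

For a $\gamma$-morphism $\phi$ and a $\gamma'$-morphism $\phi'$ we have
\begin{equation}\label{twisted}
F(\phi)F(\phi')=F\big(z(\gamma,\gamma')^{-1}\phi\,\phi'\big).
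\end{equation}
Indeed the two sides define monoidal isomorphisms between the same pair of functors, so it is enough to compare them on the $V_i$. For $\phi=\sigma_\gamma$ and $\phi'=\sigma_{\gamma'}$ both sides are $(\varepsilon z^{-1})(\gamma,\gamma')F(\sigma_{\gamma\gamma'})$.

Now let $(V,\phi_\gamma)$ be an object of $\cC_\beta$, and restrict $V$ to $U_I$. By (\ref{twisted}) the maps $F(\phi_\gamma)$ form a continuous semilinear action of $\cG$ on $F(V)$. The functor $V\mapsto F(V)^{\cG}$ is a fibre functor on $\cC_\beta$.
\end{proof}

\begin{corollary}
If $\fg$ is of type $A_1$, $B_n$, $C_n$, $D_{2m}$, $E_7$, $E_8$, $F_4$ or $G_2$, then every $\cC_\beta$ is the category of finite dimensional comodules of a Hopf algebra over $\KK$.
\end{corollary}
\begin{proof}
In these types $\bZ=\bZ[2]$.
\end{proof}

\begin{corollary}\label{index}
Assume that $P/Q$ has even order, and let $D$ be any central division algebra of exponent $2$ over $\KK$. There is a Hopf algebra over $\KK$ whose category of finite dimensional comodules is a form of $\cC$ and has $D$ as a Tits algebra.
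\end{corollary}
\begin{proof}
Take $\pi$ trivial. Choose a subgroup $\mu_2\subset\bZ$ and a dominant weight $\lambda$ which is non-trivial on it. Let $\beta$ be the image of $[D]\in H^2(\KK,\mu_2)$. Then $\lambda(\beta)=[D]$, and Theorem \ref{main} (2) applies.
\end{proof}

\begin{remark}
The Tits algebra of an algebraic group of type $E_7$ has index at most $8$ \cite{Ti}. For a quantum group of classical dimension the index is at most $2$, by Theorem \ref{main} (1). In arbitrary dimension there is no bound, by Corollary \ref{index}.

The proof of Theorem \ref{main} (2) also applies to $q=1$, with $U=U(\fg)\otimes\Kb$. In that case $\cC_\beta$ is a Tannakian category. It is not neutral when its Tits algebras are too large, yet it still has a fibre functor over $\KK$ once we stop asking that the functor respect the symmetry.
\end{remark}

\begin{thebibliography}{KMRT}

\bibitem[AP]{AP} S.~Alsaody and A.~Pianzola, On the classification of Lie bialgebras by cohomological means, arXiv:1810.05288.

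\bibitem[AS]{AS} S.~Alsaody and A.~Stolin, Lie bialgebras, fields of cohomological dimension at most 2 and Hilbert's seventeenth problem, J. Algebra 476 (2017), 368--394.

\bibitem[BD]{BD} A.~Belavin and V.~Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.

\bibitem[Bi]{Bi} J.~Bichon, The representation category of the quantum group of a non-degenerate bilinear form, Comm. Algebra 31 (2003).

\bibitem[Dr]{Dr} V.~Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990); On quasitriangular quasi-Hopf algebras and a group closely connected with ${\rm Gal}(\overline{\Q}/\Q)$, Leningrad Math. J. 2 (1991).

\bibitem[DVL]{DVL} M.~Dubois-Violette and G.~Launer, The quantum group of a non-degenerate bilinear form, Phys. Lett. B 245 (1990).

\bibitem[EK]{EK} P.~Etingof and D.~Kazhdan, Quantization of Lie bialgebras I, II, Selecta Math. 2 (1996), 1--41, and 4 (1998), 213--231.

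\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, Module categories over representations of $SL_q(2)$ and graphs, Math. Res. Lett. 11 (2004).

\bibitem[GG]{GG} M.~Gerstenhaber and A.~Giaquinto, Boundary solutions of the classical Yang--Baxter equation, Lett. Math. Phys. 40 (1997).

\bibitem[Gu]{Gu} D.~Gurevich, Algebraic aspects of the quantum Yang--Baxter equation, Leningrad Math. J. 2 (1991).

\bibitem[Ja]{Ja} J.~C.~Jantzen, Lectures on quantum groups, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} A.~Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, J. Algebra 48 (1977).

\bibitem[KKPS]{KKPS} B.~Kadets, E.~Karolinsky, I.~Pop and A.~Stolin, Classification of quantum groups and Belavin--Drinfeld cohomologies, arXiv:1303.4046.

\bibitem[KPS]{KPS} E.~Karolinsky, A.~Pianzola and A.~Stolin, Classification of quantum groups via Galois cohomology, arXiv:1806.05640.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, The book of involutions, Amer. Math. Soc., 1998.

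\bibitem[Ko]{Ko} B.~Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, Moscow Math. J. 12 (2012).

\bibitem[KLO]{KLO} P.~Kulish, V.~Lyakhovsky and M.~del Olmo, Chains of twists for classical Lie algebras, J. Phys. A 32 (1999).

\bibitem[LW]{LW} J.-H.~Lu and A.~Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, J. Differential Geom. 31 (1990).

\bibitem[NY]{NY} S.~Neshveyev and M.~Yamashita, Classification of non-Kac compact quantum groups of $SU(n)$ type, Int. Math. Res. Not. (2016).

\bibitem[PS]{PS} A.~Pianzola and A.~Stolin, Belavin--Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations, arXiv:1605.09708.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, Sch\'emas en groupes III, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Ti]{Ti} J.~Tits, Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque, J. Reine Angew. Math. 247 (1971).

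\end{thebibliography}

\end{document}
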